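\documentclass[11pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dfn*}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Isoperimetry, Spectral Gap and Concentration\\ via Lipschitz Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of E.~Milman's theorem that Cheeger's isoperimetric inequality, Poincar\'e's inequality, exponential concentration and first-moment concentration are equivalent, up to universal constants, on weighted manifolds satisfying $CD(0,\infty)$ and for total-variation limits of such measures. This covers all convex domains and log-concave densities in Euclidean space. The proof needs no isoperimetric minimizers, no concavity of the isoperimetric profile and no needle decomposition. Curvature enters once, through the classical fact that the resolvent of the Laplacian preserves $1$-Lipschitz functions. Adapting an idea of Hua, M\"unch and Li from the theory of graphs, we take a fixed point of the resolvent composed with the largest Lipschitz extension, and then integrate by parts.
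\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a smooth complete connected Riemannian manifold of dimension $n \geq 1$, $d$ is its geodesic distance, and $\mu$ is an absolutely continuous probability measure on $M$. For a Borel set $A$ we write:
\[
A_\eps := \set{x \in M \,;\, d(x,A) < \eps} ~, \qquad \mu^+(A) := \liminf_{\eps \to 0} \frac{\mu(A_\eps) - \mu(A)}{\eps} ~.
\]
We compare four ways of saying that $(M,d,\mu)$ is well connected.

\subsection{The Classical Implications}

We keep the notation of \cite{Mil09}, and write $E_\mu f = \int f d\mu$.

\begin{dfn*}
$D_{Che}$, $D_{Poin}$, $D_{Exp}$ and $D_{FM}$ are the largest constants for which:
\begin{enumerate}
\item $\mu^+(A) \geq D_{Che} \min(\mu(A),1-\mu(A))$ for all Borel sets $A$.
\item $D_{Poin} \norm{f - E_\mu f}_{L_2(\mu)} \leq \norm{\abs{\nabla f}}_{L_2(\mu)}$ for all locally Lipschitz $f$ with $\abs{\nabla f} \in L_2(\mu)$.
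\item $\mu(\abs{f - E_\mu f} \geq s) \leq e \cdot \exp(-D_{Exp}\, s)$ for all $1$-Lipschitz $f$ and $s>0$.
\item $D_{FM} \norm{f - E_\mu f}_{L_1(\mu)} \leq 1$ for all $1$-Lipschitz $f$.
\end{enumerate}
A constant is taken to be $0$ if one of the functions in its definition is not integrable.
\end{dfn*}

Each of these inequalities implies the next, with no assumption on the space. The first two implications are classical \cite{Che,Maz,GM} (see also \cite{LedBook}).

\begin{thm}[Maz'ya, Cheeger; Gromov--V.~Milman] \label{thm:classical}
$D_{Poin} \geq D_{Che}/2$ and $D_{Exp} \geq c D_{Poin}$, where $c>0$ is a universal constant.
\end{thm}

For the third, $\int_0^\infty \min(1,e^{1-Ds})\, ds = 2/D$ gives:
\begin{equation} \label{eq:exp-FM}
D_{FM} \geq D_{Exp}/2 ~.
\end{equation}

\subsection{Reversing the Implications}

Concentration does not detect a narrow neck, so a converse needs a hypothesis which rules out necks. We use the one from \cite{Mil09}.

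\begin{dfn*}
The measure $\mu$ satisfies the \emph{smooth convexity assumptions} if $d\mu = e^{-\psi} dvol_M$ with $\psi \in C^2(M)$ and $Ric_g + Hess_g \psi \geq 0$. It satisfies the \emph{convexity assumptions} if it is a total-variation limit of probability measures on $M$ which satisfy the smooth ones.
\end{dfn*}

In the smooth case, Buser \cite{Bus} (for constant $\psi$) and Ledoux \cite{Led04} proved that $D_{Che} \geq c D_{Poin}$. E.~Milman \cite{Mil09} discovered that even $D_{Che} \geq c D_{FM}$. We know of two routes to his result.

The first uses Geometric Measure Theory. In \cite{Mil09}, semi-group estimates bound $\mu^+(A)$ from below by a quantity which is quadratic in $\mu(A)$. The bound is made linear by the concavity of the isoperimetric profile, whose proof rests on the existence and regularity of isoperimetric minimizers. The later arguments of \cite{Mil10,Mil11,CG} depend on the same theory. The second route, due to Klartag \cite{Kla}, disintegrates $\mu$ into log-concave needles along the rays of an $L_1$ transport problem. It requires a regularity theory for the resulting geodesic foliation. See \cite{KL} for an exposition in Euclidean space.

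Softer proofs are known when the concentration is assumed to be fast. Ledoux \cite{Led11} treats super-linear isoperimetry by semi-groups (see also \cite{DMMR}), and Gozlan, Roberto and Samson \cite{GRS} pass from exponential concentration to Poincar\'e's inequality by optimal transport.

\subsection{Main Theorem}

Our purpose is to give a simpler proof of the full statement, \cite[Theorem 1.5]{Mil09}.

\begin{thm}[E.~Milman] \label{thm:main}
Under the convexity assumptions, $D_{Che} \geq D_{FM}/32$. Consequently, $D_{Che}$, $D_{Poin}$, $D_{Exp}$ and $D_{FM}$ agree up to universal constant factors.
\end{thm}

As in \cite{Mil09}, much less than a first moment is needed.

\begin{dfn*}
The measure $\mu$ is \emph{$(r,\beta)$-concentrated} if for every $1$-Lipschitz function $\phi$ there is an open interval $J$ of length $r$ with $\mu(\phi \in J) \geq \beta$.
\end{dfn*}

\begin{thm} \label{thm:one-scale}
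If $\mu$ satisfies the convexity assumptions and is $(r,\beta)$-concentrated, then $D_{Che} \geq (\beta - 1/2)/r$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $D_{FM}>0$ in the first assertion. By Markov's inequality $\mu$ is $(8/D_{FM},3/4)$-concentrated, so Theorem \ref{thm:one-scale} gives $D_{Che} \geq D_{FM}/32$. Theorem \ref{thm:classical} and (\ref{eq:exp-FM}) close the cycle.
\end{proof}

We have not optimized the constants; sharp bounds of this type appear in \cite{Mil11}.

\subsection{Ingredients in the Proof}

Let $L := \Delta_g - \scalar{\nabla \psi, \nabla \cdot}$. Informally, given a set $A$ with $\mu(A) \leq 1/2$ and $h = \mu^+(A)/\mu(A)$, we look for a $1$-Lipschitz function $\phi$ such that:
\[
\abs{\nabla \phi} = 1 \; \text{ outside } A ~, \qquad L \phi \leq h \; \text{ everywhere} ~.
\]
One integration by parts shows that the values of such a function are spread over a length of order at least $1/h$. Concentration therefore prevents $h$ from being small.

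The mechanism which produces $\phi$ comes from graphs of non-negative Ollivier curvature. Hua and M\"unch \cite{HM} constructed extremal Lipschitz extensions whose Laplacian is constant on a finite separating set. M\"unch \cite{Mun} developed this into his \emph{Laplacian separation principle}, and deduced an analogue of Theorem \ref{thm:one-scale} for finite Markov chains, with a constant depending on the smallest transition rate. Li and M\"unch \cite{LM} obtained the same functions by alternating the extension with a step of the chain, and used a resolvent in their version for the $p$-Laplacian. The central idea below is theirs, although we use none of their results.

Our contribution is to make this idea work on a manifold, which to our knowledge had not been done. There, an extremal extension is too rough for its Laplacian to be prescribed pointwise. We solve a one-sided version of the problem for the resolvent $(1-tL)^{-1}$ instead, and observe that the two displayed properties are obtained in the limit $t \to 0$, with no loss in the constant. The tools are Schauder's fixed point theorem and the simplest of the Bakry--\'Emery gradient bounds. The Buser--Ledoux inequality is not used, and comes out as a consequence.

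\medskip

Section \ref{sec:reduction} reduces Theorem \ref{thm:one-scale} to the existence of $\phi$, which is proved in Section \ref{sec:fixed-point}. Section \ref{sec:extensions} recovers two other forms of the Main Theorem. Section \ref{sec:approx} contains the routine passage to sets and to non-smooth measures, and the Appendix recalls the proof of the gradient bound.

\section{Reduction to a Single Lipschitz Function} \label{sec:reduction}

It is convenient to replace the set $A$ by a function. Let $\mathcal{L}$ denote the class of non-negative, compactly supported Lipschitz functions on $M$. Recall that a Lipschitz function is differentiable almost everywhere, and that its gradient vanishes almost everywhere on each level set.

\begin{prop} \label{prop:key}
Assume the smooth convexity assumptions. Let $f \in \mathcal{L}$, $f \not\equiv 0$, and set:
\[
K := \supp f ~, \qquad h := \frac{\int \abs{\nabla f} d\mu}{\int f d\mu} ~.
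\]
Then there is a $1$-Lipschitz function $\phi : M \to \Real$ such that:
\begin{enumerate}
\item[(i)] The sets $\set{\phi \leq b}$ are compact, and $\abs{\nabla \phi} = 1$ almost everywhere on $M \setminus K$.
\item[(ii)] $L\phi \leq h$ weakly, that is, $-\int \scalar{\nabla \phi,\nabla \zeta} d\mu \leq h \int \zeta d\mu$ for all $\zeta \in \mathcal{L}$.
\end{enumerate}
\end{prop}

\begin{cor} \label{cor:functional}
If $\mu$ satisfies the smooth convexity assumptions and is $(r,\beta)$-concentrated, then:
\begin{equation} \label{eq:functional}
\forall f \in \mathcal{L} \qquad \big(\beta - \mu(\supp f)\big) \int f d\mu \leq r \int \abs{\nabla f} d\mu ~.
\end{equation}
\end{cor}

\begin{proof}
For $f \not\equiv 0$, let $K,h,\phi$ be as above, and choose $J = (b-r,b)$ with $\mu(\phi \in J) \geq \beta$. The function $\zeta := \min((b-\phi)_+,r)$ belongs to $\mathcal{L}$, and $\nabla \zeta = -1_{\set{\phi \in J}} \nabla \phi$ almost everywhere. By (i) and (ii):
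\[
\beta - \mu(K) \leq \int_{\set{\phi \in J}} \abs{\nabla \phi}^2 d\mu = -\int \scalar{\nabla \phi,\nabla \zeta} d\mu \leq h \int \zeta d\mu \leq h r ~. \qedhere
\]
\end{proof}

Theorem \ref{thm:one-scale} is the limiting case of (\ref{eq:functional}) in which $f$ is the indicator of a set of measure at most $1/2$. We take this limit in Section \ref{sec:approx}.

\section{The Fixed-Point Argument} \label{sec:fixed-point}

The smooth convexity assumptions are in force in this section. Let $H^1(\mu)$ be the Hilbert space of functions in $L_2(\mu)$ whose weak gradient is in $L_2(\mu)$. It contains all bounded Lipschitz functions. For $t>0$ and bounded measurable $w$, the Riesz representation theorem gives a unique $v = R_t w \in H^1(\mu)$, depending linearly on $w$, which solves $v - w = t L v$ in the sense that:
\begin{equation} \label{eq:resolvent}
\forall \zeta \in H^1(\mu) \qquad \int (v-w) \zeta \, d\mu = - t \int \scalar{\nabla v,\nabla \zeta} d\mu ~.
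\end{equation}

\begin{lem}[Bakry--\'Emery] \label{lem:BE}
Let $w$ be bounded.
\begin{enumerate}
\item[(a)] $\inf w \leq R_t w \leq \sup w$.
\item[(b)] If $w$ is $1$-Lipschitz, then so is $R_t w$.
\end{enumerate}
\end{lem}

These are textbook properties of the heat semi-group \cite{BE,BGL}, of which $R_t$ is an average. A direct proof is included in the Appendix. Part (b) is our only use of curvature.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $x_0 \in K$, and let $X$ be the set of functions $u : K \to \Real$ which are $1$-Lipschitz with respect to $d$ and vanish at $x_0$. It is a convex subset of $C(K)$, and is compact by the Arzel\`a--Ascoli theorem.

\medskip
\noindent\emph{Step 1: Extension.} The largest $1$-Lipschitz extension of $u \in X$ to $M$ is given by McShane's formula \cite{McS}:
\[
Su(x) := \min_{y \in K} \big( u(y) + d(x,y) \big) ~.
\]
Clearly $\sup_M \abs{Su - Su'} \leq \sup_K \abs{u-u'}$. Moreover, every $Su$ satisfies (i). Its sub-level sets are compact since $Su \geq d(\cdot,K) - \diam K$. If $x \notin K$ and $y$ attains the minimum, then $Su$ decreases at unit speed along a minimizing geodesic from $x$ to $y$. Hence $\abs{\nabla Su}(x) = 1$ whenever $Su$ is differentiable at $x$.

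\medskip
\noindent\emph{Step 2: Fixed point.} Let $0 < t < 1/\diam K$. For $u \in X$ put:
\[
w := \min(Su,1/t) ~, \qquad v := R_t w ~, \qquad Tu := v|_K - v(x_0) ~.
\]
The truncation only serves to make $w$ bounded, and we still have $w = u$ on $K$. By Lemma \ref{lem:BE}(b), $T$ maps $X$ into itself. By Lemma \ref{lem:BE}(a) and the linearity of $R_t$, $\norm{Tu - Tu'}_\infty \leq 2 \norm{u-u'}_\infty$. Schauder's theorem, that a continuous self-map of a non-empty compact convex subset of a Banach space has a fixed point, gives $u_t \in X$ with $T u_t = u_t$.

Let $w_t,v_t$ be the corresponding functions. Then $v_t - w_t$ equals a constant $c_t$ on $K$. Taking $\zeta = f$ in (\ref{eq:resolvent}):
\[
c_t \int f d\mu = -t \int \scalar{\nabla v_t,\nabla f} d\mu \leq t \int \abs{\nabla f} d\mu ~,
\]
so $c_t \leq th$. Now $v_t - c_t$ is a $1$-Lipschitz extension of $u_t$, and $Su_t$ is the largest one. Hence $v_t \leq Su_t + th$ on all of $M$. Since also $v_t \leq 1/t$ by Lemma \ref{lem:BE}(a), we get $v_t - w_t \leq th$ on $M$. By (\ref{eq:resolvent}):
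\begin{equation} \label{eq:super}
\forall \zeta \in \mathcal{L} \qquad -\int \scalar{\nabla v_t,\nabla \zeta} d\mu \leq h \int \zeta d\mu ~.
\end{equation}

\noindent\emph{Step 3: Limit.} Let $t \to 0$ along a sequence for which $u_t$ converges to some $u \in X$, and set $\phi := Su$. Then (i) holds by Step 1, and $w_t \to \phi$ locally uniformly. Taking $\zeta = v_t - w_t$ in (\ref{eq:resolvent}) gives $\int (v_t-w_t)^2 d\mu \leq 2t$, so $v_t \to \phi$ locally in $L_2$. The gradients $\nabla v_t$ are bounded by $1$, and therefore converge to $\nabla \phi$ weakly in $L_2$ on compact sets. Passing to the limit in (\ref{eq:super}) gives (ii).
\end{proof}

\section{Other Forms of the Main Theorem} \label{sec:extensions}

Two further statements from \cite{Mil09} can be read off from Theorem \ref{thm:one-scale}. In both, $\mu$ satisfies the convexity assumptions. The first shows that any uniform tail decay suffices, however slow.

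\begin{cor} \label{cor:slow}
Let $s>0$ and $\alpha < 1/2$. Suppose that $\mu(\abs{\phi - m_\phi} \geq s) \leq \alpha$ for every $1$-Lipschitz $\phi$, where $m_\phi$ is the mean or a median of $\phi$. Then $D_{Che} \geq (1-2\alpha)/(4s)$.
\end{cor}

\begin{proof}
The measure $\mu$ is $(2s,1-\alpha)$-concentrated.
\end{proof}

\begin{cor}
Let $\rho := \sup \set{ \int d(x,A)\, d\mu(x) \,;\, \mu(A) \geq 1/2 }$. Then:
\[
\frac{1}{64 \rho} \leq D_{Che} \leq \frac{1}{2\rho} ~.
\]
\end{cor}

\begin{proof}
If $\phi$ is $1$-Lipschitz with median $m$, then $\abs{\phi - m} \leq d(\cdot,\set{\phi \leq m}) + d(\cdot,\set{\phi \geq m})$, so $\int \abs{\phi-m} d\mu \leq 2\rho$. When $\rho<\infty$, Corollary \ref{cor:slow} with $s = 8\rho$ and $\alpha = 1/4$ gives the lower bound. Conversely, if $\mu(A) \geq 1/2$, the non-increasing function $F(s) := 1 - \mu(A_s)$ satisfies $-F'(s) \geq \mu^+(A_s) \geq D_{Che} F(s)$ for almost every $s>0$. Hence $D_{Che} \int d(x,A) d\mu = D_{Che} \int_0^\infty F(s) ds \leq 1/2$.
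\end{proof}

\section{Approximation Argument} \label{sec:approx}

\begin{proof}[Proof of Theorem \ref{thm:one-scale}]
Let $\mu_k$ satisfy the smooth convexity assumptions, with $\delta_k := \sup_A \abs{\mu_k(A) - \mu(A)} \to 0$. Then $\mu_k$ is $(r,\beta-\delta_k)$-concentrated, and Corollary \ref{cor:functional} applies to it. For $f \in \mathcal{L}$, both $f$ and $\abs{\nabla f}$ are bounded, so letting $k \to \infty$ proves (\ref{eq:functional}) for $\mu$.

Next, let $f : M \to [0,1]$ be any Lipschitz function, and fix $x_0 \in M$. For $\delta>0$, the function $(f - \delta - \delta\, d(\cdot,x_0))_+$ belongs to $\mathcal{L}$, has support inside $\set{f>0}$, and has gradient of length at most $\abs{\nabla f} + \delta$. Applying (\ref{eq:functional}) to it and letting $\delta \to 0$:
\begin{equation} \label{eq:functional2}
\big(\beta - \mu(f>0)\big) \int f d\mu \leq r \int \abs{\nabla f} d\mu ~.
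\end{equation}

Finally, let $A$ be a non-empty Borel set with $\mu^+(A) < \infty$. Then $\overline{A}$ has the same measure and the same neighborhoods as $A$, so we may assume that $A$ is closed. As $\eps \to 0$, we have $\mu(A_\eps) \to \mu(A)$, and the functions $f_\eps := (1 - d(\cdot,A)/\eps)_+$ converge pointwise to $1_A$. Moreover:
\[
\set{f_\eps > 0} = A_\eps ~, \qquad \set{1-f_\eps > 0} = M \setminus A ~, \qquad \int \abs{\nabla f_\eps} d\mu \leq \frac{\mu(A_\eps) - \mu(A)}{\eps} ~.
\]
Applying (\ref{eq:functional2}) to $f_\eps$ and to $1-f_\eps$, we obtain $(\beta - m)\, m \leq r \mu^+(A)$ for both $m = \mu(A)$ and $m = 1-\mu(A)$. The smaller of these two values is at most $1/2$, and the theorem follows.
\end{proof}

\begin{rem}
Every log-concave probability density on $\Real^n$ satisfies the convexity assumptions, since its Gaussian convolutions are smooth, positive and log-concave, and converge to it in $L_1$. This includes the uniform measure on a bounded convex domain $\Omega$, with no condition on $\partial \Omega$. Theorem \ref{thm:main} also holds when $\Omega$ itself is taken as the underlying space. Indeed, a subset of $\Omega$ has the same boundary measure in $\Omega$ as in $\Real^n$, and a $1$-Lipschitz function on $\Real^n$ restricts to one on $\Omega$.
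\end{rem}

\section*{Appendix}

For completeness we prove Lemma \ref{lem:BE}. The argument is standard, and combines Bochner's formula with a cut-off as in Yau \cite{Yau}. Write $v = R_t w$.

\begin{proof}[Proof of (a)]
Take $\zeta = (v - \sup w)_+$ in (\ref{eq:resolvent}). Then:
\[
\int \zeta^2 d\mu \leq \int (v-w)\zeta \, d\mu = -t \int \abs{\nabla \zeta}^2 d\mu \leq 0 ~,
\]
so $v \leq \sup w$. For the lower bound, replace $w$ by $-w$.
\end{proof}

\begin{proof}[Proof of (b)]
The coefficients of $L$ are $C^1$ and $w$ is Lipschitz. By interior regularity for the linear equation $tLv - v = -w$ \cite[Theorems 8.8 and 9.19]{GT}, we have $v \in W^{3,q}_{loc}$ for all $q<\infty$, and in particular $v \in C^2$. Put $p := \abs{\nabla v}$. Almost everywhere on the open set $\set{p>0}$, Bochner's formula and $Ric_g + Hess_g \psi \geq 0$ give:
\[
p L p + \abs{\nabla p}^2 = \tfrac12 L (p^2) \geq \abs{Hess_g v}^2 + \scalar{\nabla v,\nabla L v} \geq \abs{\nabla p}^2 + \frac{p^2 - p}{t} ~.
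\]
The last step uses $\abs{\nabla p} \leq \abs{Hess_g v}$, $t \nabla L v = \nabla v - \nabla w$ and $\abs{\nabla w} \leq 1$. Thus $p - 1 \leq t L p$ on $\set{p>0}$.

Let $z := (p-1)_+$ and $\chi := (1 - d(\cdot,x_0)/k)_+$, where $x_0 \in M$ and $k>0$. By completeness, $\chi^2 z$ has compact support in $\set{p>0}$. Multiplying by it and integrating by parts:
\[
\int \chi^2 z^2 d\mu \leq -t \int \scalar{\nabla(\chi^2 z),\nabla z} d\mu \leq t \int z^2 \abs{\nabla \chi}^2 d\mu \leq \frac{t}{k^2} \int \abs{\nabla v}^2 d\mu ~.
\]
Letting $k \to \infty$ yields $z \equiv 0$, that is, $\abs{\nabla v} \leq 1$.
\end{proof}

\end{document}
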